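\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{reg*}{Theorem on Regularity}
\newtheorem*{tri*}{Theorem on Triangle-Free Graphs}
\newtheorem*{pack*}{Theorem on Packings}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Regularity of monomial ideals generated by cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, 05E45, 05C35}
\keywords{Monomial ideals, regularity, Leray numbers, complexes of graphs, Tur\'an's theorem}

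\begin{abstract}
In the polynomial ring whose variables are the edges of the complete graph $K_n$, we consider the monomial ideal generated by the $k$-cliques. Its quotient is the Stanley--Reisner ring of the complex of $K_k$-free graphs, whose dimension is given by Tur\'an's theorem. We show that over any field the regularity of this ring, or equivalently the Leray number of the complex, is asymptotic to $n^2/8$ for $k=3$ and to $\frac{k(k-3)}{2(k-1)^2}n^2$ for every $k\geq 5$. For $k=4$ we place the leading coefficient between $2/9$ and $1/4$. We also prove that the highest non-vanishing homology group of the complex of triangle-free graphs lies in degree $(1/8+o(1))n^2$. The upper bounds rest on a refinement of Tur\'an's inequality that accounts for packings of small subgraphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $\Bbbk$ and an integer $k\geq 3$. For a subset $K$ of $[n]=\{1,\dots,n\}$ we write $E(K)$ for the set of its two-element subsets, and we identify a graph on $[n]$ with a subset of $E=E([n])$. The symmetric group $\mathfrak{S}_n$ acts on the polynomial ring $S=\Bbbk[x_e:e\in E]$, and it preserves the ideal
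\[ I_{k,n}=\Bigl\langle \prod_{e\in E(K)}x_e \ :\ K\subseteq[n],\ |K|=k\Bigr\rangle. \]
This is the Stanley--Reisner ideal of the simplicial complex $\Delta_{k,n}$ whose faces are the $K_k$-free graphs on $[n]$. By Hochster's formula, the \defi{Castelnuovo--Mumford regularity} $\reg(S/I_{k,n})$ equals the \defi{Leray number} of $\Delta_{k,n}$: the least $d$ such that all induced subcomplexes have zero reduced homology over $\Bbbk$ in degrees $\geq d$. Tur\'an's theorem therefore gives
\begin{equation}\label{eq:trivial}
\reg(S/I_{k,n})\leq\dim(S/I_{k,n})\leq\frac{k-2}{2(k-1)}\cdot n^2.
\end{equation}
We are concerned with the homological form of Tur\'an's problem, which asks for the true growth of the left side.

\begin{reg*}
Over every field, and for $k$ fixed and $n\to\infty$, we have
\[ \reg(S/I_{3,n})=\Bigl(\frac18+o(1)\Bigr)n^2,\qquad
\reg(S/I_{k,n})=\Bigl(\frac{k(k-3)}{2(k-1)^2}+o(1)\Bigr)n^2\quad\mbox{for }k\geq 5. \]
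For $k=4$ we have $\bigl(\frac29-o(1)\bigr)n^2\leq\reg(S/I_{4,n})\leq\bigl(\frac14+o(1)\bigr)n^2$. The error terms are bounded independently of $\Bbbk$.
\end{reg*}

To our knowledge, no improvement on the leading coefficient in (\ref{eq:trivial}) was previously available for any $k$. We do not determine the asymptotics for $k=4$. The lower bound $2/9$ is the value at $k=4$ of the formula for $k\geq5$, but our upper bound does not reach it.

\begin{example}\label{ex:K4}
Take $k=3$ and $n=4$. Any two of the four triangles of $K_4$ cover five edges, and any three cover all six. The Taylor complex then yields the following Betti table for $S/I_{3,4}$, with $\beta_{i,i+j}$ in column $i$ and row $j$:
\[
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
0&1&-&-&-\\
1&-&-&-&-\\
2&-&4&-&-\\
3&-&-&6&3
\end{array}
\]
The regularity is $3$, whereas the dimension is $4$, the number of edges of a $4$-cycle.
\end{example}

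We next describe how the theorem relates to earlier work.

\smallskip

\noindent{\bf Symmetric ideals.} When the variables are indexed by $[n]$, regularity is eventually linear along every $\mathfrak{S}_n$-invariant chain of monomial ideals \cite{murai}, as conjectured more generally in \cite{LNNR}. The ideals $I_{k,n}$ form one of the most basic invariant chains with variables indexed by pairs. Their projective dimension follows quickly from a classical inequality of Frankl and Kalai, and equals
\begin{equation}\label{eq:pdim}
\pdim(S/I_{k,n})=\binom{n-k+2}{2}\quad\mbox{for }n\geq k.
\end{equation}
We include the short deduction in Section~\ref{subsec:pdim}.

\smallskip

\noindent{\bf Complexes of graphs.} The topology of monotone graph properties is the subject of Jonsson's book \cite{jonsson}, where the triangle-free graphs are among the examples considered. The Theorem on Regularity gives a vanishing range for the homology of $\Delta_{k,n}$. For triangles this range is asymptotically optimal for the whole complex, and not only for its induced subcomplexes.

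\begin{tri*}
For $n\geq 200$ and $d=\lfloor (n+1)^2/8\rfloor$, the group $\widetilde H_{d-1}(\Delta_{3,n})$ is non-zero with coefficients in $\bb{Z}$ or in any field. The largest $i$ with $\widetilde H_i(\Delta_{3,n};\bb{Z})\neq0$ is $(1/8+o(1))n^2$.
\end{tri*}

\noindent{\bf Rainbow and counting problems.} By the topological colorful Helly theorem of Kalai and Meshulam \cite{KM}, a family of more than $d$ non-faces in a complex of Leray number $d$ has a partial system of representatives that is again a non-face. This has motivated the study of Leray numbers of graph properties, for instance that of having bounded matching number \cite{HL}. For triangles the rainbow statement, with threshold $n^2/8$, is a theorem of Gy\H{o}ri \cite{gyori} (see also \cite{GH}). Our result for $k=3$ is thus a topological strengthening of the asymptotic form of his. The same constant occurs in the theorem of Balogh and Pet\v{r}\'i\v{c}kov\'a \cite{BP} that there are $2^{(1/8+o(1))n^2}$ maximal triangle-free graphs. For $k=3$ we follow their idea of reducing to quadratic conditions on a triangle-free graph, and we use the extremal example common to these papers.

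\smallskip

The upper bound is obtained by removing the variables one at a time, passing each time to a link or a deletion. Every passage to a link costs one unit of regularity. A generator of degree $m$ lets us remove $m$ variables at a cost of at most $m-1$, and for $k\geq5$ the constant in the theorem is $1-1/\binom{k-1}{2}$ times the one in (\ref{eq:trivial}). The difficulty comes from generators of degree larger than $\binom{k-1}{2}$, and we control these with the following refinement of Tur\'an's inequality.

\begin{pack*}
Let $r\geq2$ and $L\geq1$, and let $P$ be a $K_{r+1}$-free graph on $[n]$. Let $B_1,\dots,B_s$ be pairwise edge-disjoint subgraphs of $P$, where $B_i$ has a vertex set $A_i$ of size $r+1$ and minimum degree $\delta_i\geq1$. Suppose that every $r$-element subset of every $A_i$ has at most $L$ common neighbors in $P$. Then
\[ 2|P|+\sum_{i=1}^s\delta_i\leq\Bigl(1-\frac1r\Bigr)n^2+7Ln. \]
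\end{pack*}

\noindent{\bf Organization.} Section~\ref{sec:prelim} sets up the procedure for removing variables and recalls the facts we need from extremal combinatorics. Section~\ref{sec:packing} proves the Theorem on Packings, which is applied in Section~\ref{sec:upper} to bound the regularity from above. The lower bounds are constructed in Section~\ref{sec:lower}, where the proofs of the other two theorems are completed.

\section{Preliminaries}\label{sec:prelim}

From now on we write
\[ r=k-1\quad\mbox{and}\quad t=\Bigl(1-\frac1r\Bigr)\frac{n^2}{2}, \]
so that a $K_k$-free graph on $[n]$ has at most $t$ edges. The notation $n\gg0$ refers to a threshold that depends only on $k$ and on the parameter $\eps$ under discussion.

\subsection{Links, deletions and queries}\label{subsec:queries}

A \defi{position} is a pair $(F,W)$ of disjoint subsets of $E$, with $F$ a $K_k$-free graph. We attach to it the simplicial complex
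\[ \Delta(F,W)=\{G\subseteq W: F\cup G\mbox{ is $K_k$-free}\}, \]
and we let $\rho(F,W)$ be the regularity of its Stanley--Reisner ring. Thus $\rho(\emptyset,E)=\reg(S/I_{k,n})$. Every minimal non-face of $\Delta(F,W)$ has the form $E(K)\setminus F$, where $|K|=k$ and $E(K)\subseteq F\cup W$.

\begin{lemma}\label{lem:ci}
If the minimal non-faces $B_1,\dots,B_s$ of $\Delta(F,W)$ are pairwise disjoint, then $\reg(S/I_{k,n})\geq\sum_i(|B_i|-1)$.
\end{lemma}

\begin{proof}
The Stanley--Reisner ring is a complete intersection, so $\rho(F,W)=\sum_i(|B_i|-1)$. The complex $\Delta(F,W)$ is an induced subcomplex of the link of $F$, and regularity does not increase on passing to links or induced subcomplexes \cite[Section~2]{HW}.
\end{proof}

\begin{lemma}\label{lem:step}
If $e\in W$ and $\rho(F,W\setminus\{e\})<\rho(F,W)$, then $F\cup\{e\}$ is $K_k$-free and
\[ \rho(F,W)\leq 1+\rho(F\cup\{e\},W\setminus\{e\}). \]
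\end{lemma}

\begin{proof}
Let $J\subseteq T=\Bbbk[x_f:f\in W]$ be the Stanley--Reisner ideal of $\Delta(F,W)$, and consider the exact sequence
\[ 0\longrightarrow \bigl(T/(J:x_e)\bigr)(-1)\longrightarrow T/J\longrightarrow T/(J,x_e)\longrightarrow0. \]
The last module has regularity $\rho(F,W\setminus\{e\})$. By hypothesis, the first module must then be non-zero and have regularity at least $\rho(F,W)$. It follows that $x_e\notin J$, so $F\cup\{e\}$ is $K_k$-free. The inequality holds because $T/(J:x_e)$ is a polynomial ring in $x_e$ over the Stanley--Reisner ring of $\Delta(F\cup\{e\},W\setminus\{e\})$.
\end{proof}

\begin{definition}\label{def:query}
To \defi{query} an edge $e\in W$ is to change the position $(F,W)$ as follows. If the hypothesis of Lemma~\ref{lem:step} holds, then $e$ is \defi{accepted} and the new position is $(F\cup\{e\},W\setminus\{e\})$. Otherwise $e$ is \defi{rejected} and the new position is $(F,W\setminus\{e\})$.
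\end{definition}

We always start from $(\emptyset,E)$, so $F$ consists of the accepted edges and $W$ of those not yet queried. The quantity $|F|+\rho(F,W)$ never decreases, and hence
\begin{equation}\label{eq:invariant}
\reg(S/I_{k,n})\leq|F|+\rho(F,W)
\end{equation}
after any sequence of queries. We are free to choose the order of the queries. All that we will use about the answers is that $F$ stays $K_k$-free. This kind of link--deletion recursion is standard, and it underlies the theta-number of \cite{BC}.

\subsection{Graphs without cliques}\label{subsec:extremal}

The Motzkin--Straus inequality \cite{MS} states that if $P$ is a $K_{r+1}$-free graph on $[n]$ and $w_1,\dots,w_n\geq0$, then
\begin{equation}\label{eq:MS}
2\sum_{uv\in P}w_uw_v\leq\Bigl(1-\frac1r\Bigr)\Bigl(\sum_v w_v\Bigr)^2.
\end{equation}
We also need a weak form of the container theorem of \cite{BMS,ST}, for which the earlier argument of \cite{EFR} suffices.

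\begin{lemma}\label{lem:containers}
For $\eps>0$ and $n\gg0$ there is a family $\mc{C}$ of at most $\exp(\eps n^2)$ graphs on $[n]$ with the following properties. Every $K_k$-free graph is contained in a member of $\mc{C}$, and every member of $\mc{C}$ can be made $K_k$-free by deleting at most $\eps n^2$ edges.
\end{lemma}

\begin{proof}
Szemer\'edi's regularity lemma and the accompanying embedding lemma (see \cite{KS}) give, for each $\eta>0$, an integer $M$ with the following property. For every $K_k$-free graph $G$ on $[n]$, there are a map $f:[n]\to[M]$ and a $K_k$-free graph $H$ on $[M]$ such that all but at most $\eta n^2$ edges of $G$ lie in the graph $f^*H=\{uv:f(u)f(v)\in H\}$. The graph $f^*H$ is $K_k$-free. Let $\mc{C}$ consist of all unions of such a graph $f^*H$ with at most $\eta n^2$ further edges. Then
\[ |\mc{C}|\leq M^n2^{M^2}\sum_{j\leq\eta n^2}\binom{n^2}{j}, \]
which is at most $\exp(\eps n^2)$ if $\eta\leq\eps$ is small enough and $n\gg0$.
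\end{proof}

\subsection{Projective dimension}\label{subsec:pdim}

Here we verify (\ref{eq:pdim}), which is not used later. The complement of a complete graph on $n-k+2$ vertices is a facet of $\Delta_{k,n}$. So $I_{k,n}$ has a minimal prime of height $\binom{n-k+2}{2}$, and this gives one inequality.

For the other, let $p=\pdim(S/I_{k,n})$. Following non-zero entries of the differentials in the minimal multigraded resolution, we obtain multidegrees $\emptyset=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_p$, each of which is a union of edge sets of $k$-cliques. Choose $e_j\in U_j\setminus U_{j-1}$ and a $k$-set $A_j$ with $e_j\in E(A_j)\subseteq U_j$. The pair $e_i$ is disjoint from the $(n-k)$-set $[n]\setminus A_j$ when $i=j$, and it meets this set when $i>j$. The skew set-pair inequality \cite{frankl,kalai} says that such a system has $p\leq\binom{2+(n-k)}{2}$.

\section{Packings in graphs without cliques}\label{sec:packing}

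In this section we prove the Theorem on Packings. As in the proof of (\ref{eq:MS}), we put weights on the vertices and examine an extremal weighting. Each $B_i$ is weighted by the square of the smallest weight among its vertices.

For $w\in[0,1]^n$ write $|w|=\sum_v w_v$ and $\mu_i(w)=\min\{w_v:v\in A_i\}$, and define
\[ \Phi(w)=2\sum_{uv\in P}w_uw_v+\sum_{i=1}^s\delta_i\,\mu_i(w)^2-\Bigl(1-\frac1r\Bigr)|w|^2-7L|w|. \]
We need to show that $\Phi(1,\dots,1)\leq0$. Let $w$ be a point where $\Phi$ attains its maximum on $[0,1]^n$, and assume that $\Phi(w)>0$. By (\ref{eq:MS}), some $\mu_i(w)$ is positive. Let $\mu>0$ be the largest of these numbers, and let $J=\{i:\mu_i(w)=\mu\}$. Set
\[ d(v)=\sum_{u:\,uv\in P}w_u,\qquad y(v)=\sum_{i\in J:\,v\in A_i}\delta_i,\qquad \tau=\Bigl(1-\frac1r\Bigr)|w|+\frac{7L}{2}. \]
If $i\in J$ and $v\in A_i$, then $B_i$ contains at least $\delta_i$ edges from $v$ to vertices of weight at least $\mu$. The $B_i$ are edge-disjoint, so $\mu\,y(v)\leq d(v)$.

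Define $\phi(v)=y(v)$ if $d(v)<\tau$, and $\phi(v)=0$ otherwise. We then have
\begin{equation}\label{eq:phi}
\mu\,\phi(v)\leq\tau\quad\mbox{and}\quad\phi(v)\bigl(\tau-d(v)\bigr)\geq y(v)\bigl(\tau-d(v)\bigr)\quad\mbox{for all }v.
\end{equation}
The function $\phi$ is supported on vertices of weight at least $\mu$. For small $h>0$ it follows that $w'=w-h\phi$ lies in $[0,1]^n$, and that $\mu_i(w')=\mu_i(w)$ for $i\notin J$. For $i\in J$, the first inequality in (\ref{eq:phi}) gives $\mu_i(w')\geq\mu-h\tau/\mu$, and so $\mu_i(w')^2\geq\mu^2-2h\tau$. Expanding the remaining terms of $\Phi$, we find
\[ 0\geq\Phi(w')-\Phi(w)\geq 2h\Bigl(\sum_v\phi(v)\bigl(\tau-d(v)\bigr)-\tau\sum_{i\in J}\delta_i\Bigr)-O(h^2). \]
We divide by $h$, let $h\to0$, and apply the second inequality in (\ref{eq:phi}) to get
\[ \tau\sum_{i\in J}\delta_i\geq\sum_v y(v)\bigl(\tau-d(v)\bigr)=\sum_{i\in J}\delta_i\Bigl((r+1)\tau-\sum_{v\in A_i}d(v)\Bigr). \]
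Consequently there is an index $i\in J$ for which
\begin{equation}\label{eq:large}
\sum_{v\in A_i}d(v)\geq r\tau=(r-1)|w|+\frac{7rL}{2}.
\end{equation}

The left side of (\ref{eq:large}) equals $\sum_u w_u n_u$, where $n_u\leq r+1$ is the number of neighbors of $u$ in $A_i$. By hypothesis, at most $(r+1)L$ vertices $u$ have $n_u\geq r$. Since $w_u\leq 1$, the left side is at most $(r-1)|w|+2(r+1)L$. This contradicts (\ref{eq:large}), because $7r/2>2(r+1)$ for $r\geq2$. \qed

\section{Upper bounds for regularity}\label{sec:upper}

We now bound the regularity from above, treating all values of $k$ together. Define
\[ (m,\kappa)=\begin{cases}(2,\,0)&\mbox{if }r=2,\\ (4,\,1/2)&\mbox{if }r=3,\\ \bigl(\binom r2,\,1\bigr)&\mbox{if }r\geq4,\end{cases} \]
and observe that in each case
\begin{equation}\label{eq:m}
m\geq\binom r2\quad\mbox{and}\quad m\geq r+2\kappa.
\end{equation}

\begin{theorem}\label{thm:upper}
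For $0<\eps<1/r$ and $n\gg0$ we have $\reg(S/I_{k,n})\leq\bigl(1-\frac1m\bigr)t+3\eps n^2$.
\end{theorem}

The proof consists of three consecutive stages of queries.

\subsection{Reduction to a graph without cliques}

The first stage adapts the halving algorithm of learning theory (see \cite{littlestone}).

\begin{lemma}\label{lem:stage1}
For $n\gg0$, a suitable sequence of queries leads from $(\emptyset,E)$ to a position $(F_0,R)$ in which $|F_0|\leq\eps n^2$ and $R$ is $K_k$-free.
\end{lemma}

\begin{proof}
Let $\eta=\eps/3$, and take $\mc{C}$ from Lemma~\ref{lem:containers}, applied with $\eta^2$ in place of $\eps$. In a position $(F,W)$, let $\mc{C}_F$ be the set of members of $\mc{C}$ that contain $F$. It is non-empty because $F$ is $K_k$-free. As long as some $e\in W$ lies in fewer than $(1-\eta)|\mc{C}_F|$ members of $\mc{C}_F$, we query such an $e$. Each acceptance multiplies $|\mc{C}_F|$ by less than $1-\eta$, so at most $\eta^{-1}\ln|\mc{C}|\leq\eta n^2$ edges are accepted.

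When this stops, the average of $|W\setminus C|$ over $C\in\mc{C}_F$ is at most $\eta|W|$. So some $C\in\mc{C}$ has $|W\setminus C|\leq\eta n^2$, and $W$ can be made $K_k$-free by deleting at most $(\eta+\eta^2)n^2$ edges. We finish by querying these edges.
\end{proof}

\subsection{Sets with many common neighbors}

During the second stage, let $P$ denote the set of edges of $R$ that have not been rejected so far. An $r$-element set $Q\subseteq[n]$ is \defi{covered} if it has a common neighbor in the current graph $F$. It is \defi{open} if it is not covered and it has more than $\sqrt n$ common neighbors in $P$. As $F$ grows and $P$ shrinks, a set that is not open never becomes open.

\begin{lemma}\label{lem:stage2}
For $n\gg0$, a suitable sequence of queries leads from $(F_0,R)$ to a position with no open sets, in such a way that the number $\alpha$ of queries and the number $\nu$ of rejections in this sequence satisfy
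\begin{equation}\label{eq:stage2}
\alpha\leq r\nu+r\eps n^2.
\end{equation}
\end{lemma}

\begin{proof}
We proceed in rounds. Let $\mc{O}\neq\emptyset$ be the collection of open sets at the start of a round. For a vertex $c$, let $\mc{O}_c$ consist of those $Q\in\mc{O}$ that have $c$ as a common neighbor in $P$. By averaging, we can choose $c$ with $|\mc{O}_c|\geq|\mc{O}|/\sqrt n$. Let $\pi(v)$ be the proportion of members of $\mc{O}_c$ that contain $v$, so that $\sum_v\pi(v)=r$.

List the vertices $v$ with $\pi(v)>0$ and $cv\in W$ as $v_1,\dots,v_\ell$, in such a way that the numbers $\pi_j=\pi(v_j)$ are non-increasing. We have $\ell\geq1$ because the members of $\mc{O}_c$ are not covered. Query $cv_1,cv_2,\dots$ in this order, and let $\nu_j$ be the number of rejections among the first $j$ of these queries. We end the round as soon as
\begin{equation}\label{eq:stop}
\nu_j\geq\Bigl(\frac1r-\eps\Bigr)j
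\end{equation}
for some $j\geq1$. If (\ref{eq:stop}) fails for all $j=1,\dots,\ell$, then the round ends after $\ell$ queries and we call it \defi{exceptional}. Every round makes at least one query, so eventually no open sets remain.

In an exceptional round, summation by parts with $\pi_{\ell+1}=0$ gives
\[ \sum_{j:\ cv_j\text{ rejected}}\pi_j=\sum_{j=1}^\ell\nu_j(\pi_j-\pi_{j+1})\leq\Bigl(\frac1r-\eps\Bigr)\sum_{j=1}^\ell\pi_j\leq1-r\eps. \]
Hence at least $r\eps|\mc{O}_c|$ members of $\mc{O}_c$ contain no $v_j$ for which $cv_j$ was rejected. At the end of the round, all edges from $c$ to such a member have been accepted, so it is covered. An exceptional round therefore multiplies the number of open sets by at most $1-r\eps/\sqrt n$.

Initially there are at most $n^r$ open sets, so there are at most $1+\eps^{-1}\sqrt n\ln n$ exceptional rounds. Each makes at most $n$ queries, so for $n\gg0$ they make $\alpha'\leq r\eps n^2/2$ queries in total. Summing (\ref{eq:stop}) over the other rounds yields
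\[ r\nu\geq(1-r\eps)(\alpha-\alpha')\geq\alpha-r\eps\alpha-\alpha'. \]
Since $\alpha\leq n^2/2$, this proves (\ref{eq:stage2}).
\end{proof}

From now on, $P$ denotes the graph obtained at the end of the second stage. It is $K_k$-free, it has $|R|-\nu$ edges, and it contains the $|R|-\alpha$ edges that have not been queried.

\subsection{Generators of large degree}

In the third stage we repeatedly choose a minimal non-face of the current complex $\Delta(F,W)$ and query all of its edges. We call the chosen non-faces \defi{blocks}, and we stop when $\Delta(F,W)$ has no non-faces, so that $\rho(F,W)=0$. The blocks are pairwise disjoint subsets of $P$. At least one edge in each block is rejected, since $F$ stays $K_k$-free. We call a block $B$ \defi{large} if $|B|>m$, and we set
\[ X=\sum_{B\text{ large}}\bigl(|B|-m\bigr). \]

\begin{lemma}\label{lem:stage3}
We have $X\leq2\kappa\,(t-|R|+\nu)+7n^{3/2}$.
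\end{lemma}

\begin{proof}
Consider a block $B$ chosen in the position $(F,W)$, and write $B=E(K)\setminus F$, with $|K|=r+1$ and $E(K)\subseteq F\cup W$. Since $P$ is $K_k$-free, we have $|B|\leq\binom{r+1}{2}-1$. If $r=2$ there are thus no large blocks, and we are done. If $r=3$ then every large block has five edges.

Suppose that $B$ is large, and let $\delta(B)$ be its minimum degree as a graph on $K$. Removing a vertex leaves at most $\binom r2$ edges, so $\delta(B)\geq|B|-\binom r2\geq1$. In both of the cases $r=3$ and $r\geq4$ we obtain
\begin{equation}\label{eq:excess}
|B|-m\leq\kappa\,\delta(B).
\end{equation}

We claim that no $r$-element subset $Q\subset K$ is covered when $B$ is chosen. Otherwise $E(Q)\setminus F$ would be a non-face contained in $B$, of size at most $\binom r2\leq m<|B|$, which contradicts the minimality of $B$. So $Q$ was not covered at the end of the second stage either. It was not open at that time, and hence it has at most $\sqrt n$ common neighbors in $P$.

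The Theorem on Packings now applies to the large blocks, with $L=\sqrt n$. It gives
\[ \sum_{B\text{ large}}\delta(B)\leq2(t-|P|)+7n^{3/2}. \]
The lemma follows from (\ref{eq:excess}), since $|P|=|R|-\nu$ and $\kappa\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first stage accepts at most $\eps n^2$ edges, and the second accepts $\alpha-\nu$. The third accepts at most
\[ \sum_B\bigl(|B|-1\bigr)=\Bigl(1-\frac1m\Bigr)\sum_B|B|+\frac1m\sum_B\bigl(|B|-m\bigr)\leq\Bigl(1-\frac1m\Bigr)\bigl(|R|-\alpha\bigr)+\frac Xm. \]
By (\ref{eq:invariant}) it follows that
\[ \reg(S/I_{k,n})\leq\eps n^2+\Bigl(1-\frac1m\Bigr)|R|+\frac{\alpha-m\nu+X}{m}. \]
Lemmas~\ref{lem:stage2} and~\ref{lem:stage3} show that
\[ \alpha-m\nu+X\leq(r+2\kappa-m)\nu+2\kappa\bigl(t-|R|\bigr)+r\eps n^2+7n^{3/2}. \]
By (\ref{eq:m}) we have $r+2\kappa-m\leq0$, $2\kappa\leq m-1$ and $r\leq m$. Moreover $|R|\leq t$, since $R$ is $K_k$-free. For $n\gg0$ the right side is therefore at most $(m-1)(t-|R|)+2m\eps n^2$, which gives the theorem.
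\end{proof}

\section{Lower bounds for regularity}\label{sec:lower}

It remains to exhibit homology in the required degrees. For $k\geq4$ we find it in an induced subcomplex of a link, and for $k=3$ in the complex itself.

\subsection{Large complete intersections}

In order to apply Lemma~\ref{lem:ci}, we decompose a nearly complete $r$-partite graph into $r$-cliques. We then add $o(n)$ vertices in such a way that these are the only $r$-cliques of that graph which extend to $k$-cliques. The use of concentration in a high-dimensional grid comes from Fox and Loh \cite{FL} and from Alon, Moitra and Sudakov \cite{AMS}, and the latter paper also uses linear codes for a related purpose.

\begin{proposition}\label{prop:lower}
For $k\geq4$ we have $\reg(S/I_{k,n})\geq\bigl(\binom r2-1-o(1)\bigr)\,n^2/r^2$.
\end{proposition}

Fix $0<\eps<1$ and a prime $p>3^r$. Given a large $n$, choose the integer $N$ with
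\[ \ln n\leq\frac{n}{rp^N}<p\ln n, \]
and let $q$ be the largest prime not exceeding $(1-\eps)n/(rp^N)$. For $n\gg0$ we have $q>r$, and $q=O(N)$. By the prime number theorem, the group $V=\bb{F}_q\times\bb{F}_p^N$ has order $(1-\eps-o(1))n/r$. We take disjoint copies $V_1,\dots,V_r$ of $V$ inside $[n]$, which leaves at least $\eps n$ vertices unused.

For $x\in V$ we write $x'\in\bb{F}_q$ and $x''\in\bb{F}_p^N$ for its two components. We write $\bar x\in\bb{Z}^N$ for the lift of $x''$ whose entries have absolute value at most $(p-1)/2$. A tuple $(x_1,\dots,x_r)\in V_1\times\dots\times V_r$ is a \defi{line} if
\[ x_i-2x_{i+1}+x_{i+2}=0\quad\mbox{for }i=1,\dots,r-2, \]
and it is \defi{good} if $|\langle\bar x_i,\bar x_j\rangle|\leq N^{2/3}$ for all $i<j$.

The lines are the $|V|^2$ arithmetic progressions of length $r$ in $V$. Since $p,q>r$, two vertices from different parts lie on exactly one line. For a uniformly random line, the pair $(x_i,x_j)$ is therefore uniform in $V\times V$. So $\langle\bar x_i,\bar x_j\rangle$ is a sum of $N$ independent terms of mean zero and absolute value at most $p^2$. By Chebyshev's inequality, the proportion of lines that are not good is $O(N^{-1/3})$.

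There are $e^{o(N)}$ vectors in $\bb{F}_p^N$ with at most $20N^{2/3}$ non-zero entries. Choose $\ell=o(N)$ such that $p^\ell$ exceeds their number. A random choice shows that there is a linear map $h:\bb{F}_p^N\to\bb{F}_p^\ell$ whose kernel contains none of these vectors other than $0$.

For every line, the entries of $\bar x_i-2\bar x_{i+1}+\bar x_{i+2}$ are multiples of $p$ of absolute value less than $2p$. We can thus write
\begin{equation}\label{eq:carry}
\bar x_i-2\bar x_{i+1}+\bar x_{i+2}=p\,c_i,\quad\mbox{with }c_i\in\{-1,0,1\}^N.
\end{equation}
The \defi{signature} of a good line is the list of all the data
\[ x_i',\qquad h(x_i''),\qquad c_j,\qquad\langle\bar x_i,\bar x_i\rangle,\qquad\langle\bar x_i,c_j\rangle\qquad(1\leq i\leq r,\ 1\leq j\leq r-2). \]
The inner products are integers of absolute value $O(N)$. The number of signatures is therefore at most $3^{rN}e^{o(N)}$, which is $o(n)$ because $p>3^r$.

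\begin{lemma}\label{lem:rigid}
Let $z$ be a signature and let $(y_1,\dots,y_r)$ be a good tuple. If each $y_i$ is the $i$-th vertex of some good line of signature $z$, then $(y_1,\dots,y_r)$ is a line.
\end{lemma}

\begin{proof}
Fix a good line $(x_1,\dots,x_r)$ of signature $z$ and an index $i\leq r-2$, and let
\[ u=\bar y_i-2\bar y_{i+1}+\bar y_{i+2}-p\,c_i\in\bb{Z}^N. \]
Expanding the square gives
\[ \langle u,u\rangle=C-4\langle\bar y_i,\bar y_{i+1}\rangle+2\langle\bar y_i,\bar y_{i+2}\rangle-4\langle\bar y_{i+1},\bar y_{i+2}\rangle, \]
where $C$ depends only on $z$ and $i$. By (\ref{eq:carry}), the same expression vanishes when $y$ is replaced by $x$. Both tuples are good, so $|C|\leq10N^{2/3}$ and $\langle u,u\rangle\leq20N^{2/3}$.

The reduction of $u$ modulo $p$, which is $y_i''-2y_{i+1}''+y_{i+2}''$, therefore has at most $20N^{2/3}$ non-zero entries. It lies in the kernel of $h$, since $h(y_j'')=h(x_j'')$ for all $j$, and so it is zero. We also have $y_j'=x_j'$ for all $j$, and we conclude that $y_i-2y_{i+1}+y_{i+2}=0$.
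\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $n\gg0$ we can assign distinct unused vertices $v_z$ to the signatures $z$. Let $F$ be the graph that joins each $v_z$ to all vertices of all good lines of signature $z$. It is bipartite, and hence $K_k$-free. Let $W$ be the union of the edge sets of the good lines, viewed as $r$-cliques. These edge sets are pairwise disjoint.

In $F\cup W$, each $V_i$ is an independent set, and so is the set of all $v_z$. A $k$-clique must then consist of one vertex $v_z$ and one vertex $y_i$ from each $V_i$. Every edge $y_iy_j$ lies on a good line, so the tuple $(y_1,\dots,y_r)$ is good, and by Lemma~\ref{lem:rigid} it is a good line. Conversely, a good line of signature $z$ forms a $k$-clique with $v_z$.

The minimal non-faces of $\Delta(F,W)$ are thus exactly the edge sets of the good lines. There are $(1-\eps-o(1))^2n^2/r^2$ of them, each of size $\binom r2$. We apply Lemma~\ref{lem:ci} and let $\eps\to0$.
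\end{proof}

\subsection{The proof of the Theorem on Triangle-Free Graphs}

Let $a$ be an integer nearest to $(n+1)/4$, and let $b=n-2a$. Then
\[ a(b+1)=\frac{(n+1)^2}{8}-2\Bigl(a-\frac{n+1}{4}\Bigr)^2=\Bigl\lfloor\frac{(n+1)^2}{8}\Bigr\rfloor=d. \]
Label the vertices as $u_i^0,u_i^1$ for $1\leq i\leq a$, and $v_j$ for $1\leq j\leq b$. Consider the pairwise disjoint sets of edges
\[ B_{i1}=\{u_i^0v_1,\ u_i^1v_1,\ u_i^0u_i^1\}\quad\mbox{and}\quad B_{ij}=\{u_i^0v_j,\ u_i^1v_j\}\ \mbox{ for }j\geq2. \]
The triangles in their union have vertex sets $\{u_i^0,u_i^1,v_j\}$, and each of them contains some $B_{ij}$. The join $\Sigma$ of the boundaries of the simplices $B_{ij}$ is therefore a subcomplex of $\Delta_{3,n}$. It is a sphere of dimension $\sum_{i,j}(|B_{ij}|-1)-1=d-1$.

Choose an $a\times b$ matrix $(M_{ij})$ with entries in $\{0,1\}$, such that any two rows exhibit all four pairs of values, and any two columns agree in some row. For $n\geq200$ we have $a,b\geq5\log_2n$, so a random matrix fails these conditions with probability at most
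\[ 2a^2(3/4)^b+\binom b2\,2^{-a}<1. \]
Let $G$ consist of all the edges $u_i^0u_i^1$ and $u_i^{M_{ij}}v_j$. It omits exactly one edge from each $B_{ij}$, so it is a facet of $\Sigma$.

Any two non-adjacent vertices of $G$ have a common neighbor. For two $u$-vertices this follows from the condition on rows, and for two $v$-vertices from the condition on columns. The vertices $u_i^{1-M_{ij}}$ and $v_j$ have the common neighbor $u_i^{M_{ij}}$. Hence $G$ is also a facet of $\Delta_{3,n}$, and it has coefficient zero in every boundary. It has coefficient $\pm1$ in the fundamental cycle of $\Sigma$, so this cycle is non-zero in $\widetilde H_{d-1}(\Delta_{3,n})$ over $\bb{Z}$ and over every field.

Finally, the threshold for $n$ in Theorem~\ref{thm:upper} does not depend on the field. For $n\gg0$, Hochster's formula then gives $\widetilde H_i(\Delta_{3,n};\Bbbk)=0$ for all $i\geq(1/8+3\eps)n^2$ and all $\Bbbk$. By the universal coefficient theorem, the integral homology vanishes in the same range. \qed

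\subsection{The proof of the Theorem on Regularity}

The coefficient of $n^2$ in $(1-1/m)t$ is $1/8$ for $k=3$, and it is $1/4$ for $k=4$. For $k\geq5$ it equals
\[ \frac{\binom r2-1}{r^2}=\frac{k(k-3)}{2(k-1)^2}. \]
The upper bounds thus follow from Theorem~\ref{thm:upper}. The lower bounds for $k\geq4$ are given by Proposition~\ref{prop:lower}. For $k=3$ and $n\geq200$, the Theorem on Triangle-Free Graphs and Hochster's formula give $\reg(S/I_{3,n})\geq\lfloor(n+1)^2/8\rfloor$. \qed

\end{document}
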